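\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{df}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\G}{{\mathcal G}}

\begin{document}
\title[Cartan connection and volume on Engel CR manifolds]{The Cartan
connection of an Engel CR manifold from a volume form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{CR manifolds, Engel manifolds, Cartan connection, divergence}
\subjclass[2020]{Primary 32V40; Secondary 53B15, 58A30}

\begin{abstract}
We give a short proof of the theorem of Beloshapka, Ezhov and Schmalz
that Engel CR manifolds carry a canonical Cartan connection whose
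curvature is governed by four scalar invariants. The Cartan bundle has
a natural volume form. The connection is generated by two vector fields
that preserve this form, and three divergence identities reduce the
curvature to the four invariants.
\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}
Since E.~Cartan's work on real hypersurfaces in $\C^2$ \cite{Car}, a
standard way to decide whether two CR manifolds are equivalent has been
to attach to each of them a principal bundle with a distinguished frame,
and then to compare the frames. N.~Tanaka \cite{Tan} and S.S.~Chern and
J.~Moser \cite{CM} did this for Levi-nondegenerate hypersurfaces of any
dimension. When the frame is equivariant under the structure group, it
is called a Cartan connection. This paper concerns the following class
of CR manifolds of codimension two.

\begin{df}
An Engel CR manifold is a smooth $4$-manifold $M$ with a rank $2$
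distribution $D$ and a smooth endomorphism $J$ of $D$, $J^2=-\id$, such
that $D'=D+[D,D]$ has rank $3$ and $D'+[D,D']=TM$.
\end{df}

In CR dimension one there is no integrability condition to impose. The
theorem below is due to V.~Beloshapka, V.~Ezhov and G.~Schmalz
\cite{BES}. The principal $\R^*$-bundle $\G\to M$, the model $G/H$ and
the term \emph{normal} are defined in Sections \ref{engel}, \ref{cubic}
and \ref{prelim}, respectively.

\begin{theo}\label{main}
Every Engel CR manifold $M$ has a canonical Cartan connection of type
$(G,H)$. More precisely:
\begin{enumerate}
\item[(a)] The bundle $\G$ carries exactly one normal Cartan connection
$\omega$.
\item[(b)] The assignment $f\mapsto f_*|_{\G}$ is a bijection from the CR
diffeomorphisms $M\to\tilde M$ onto the principal bundle isomorphisms
$F:\G\to\tilde\G$ with $F^*\tilde\omega=\omega$.
\item[(c)] There are four curvature components, of weights $2,2,2,3$,
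such that every curvature component is a universal polynomial in these
four and their iterated derivatives along the frame dual to $\omega$.
\end{enumerate}
\end{theo}

Several proofs of existence are known. In \cite{BES} a section of $\G$
is first normalized by solving a differential equation. The coefficients
of the connection are then found one homogeneity at a time, using a
computation of the cocycles and coboundaries in a $30$-dimensional space
of cochains. S.~Pocchiola \cite{Poc} applies Cartan's method, with three
successive reductions of a coframe bundle. B.~Kruglikov
\cite[Corollary 1]{Kru} obtains Cartan connections for all strongly
regular CR manifolds of CR dimension one. His argument is brief, but it
rests on Tanaka's prolongation procedure, the vanishing of the positive
prolongation, and the theory of invariant normalizations (see
\cite{Mor,Cap}). It does not give the four invariants.

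The proof given here needs none of these tools. We observe that $\G$ has
a natural volume form. At a point $v\in\G\subset D$ there are two
tautological vectors, $Jv$ and $v$. They have unique homogeneous lifts to
volume-preserving vector fields $X,Y$ on $\G$, and the Cartan connection
is the frame
\[
E,\quad X,\quad Y,\quad [X,Y],\quad [X,[X,Y]],
\]
where $E$ is the fundamental vector field. All brackets of $X$ and $Y$
preserve the volume too, and this gives (c).

The ingredients have precedents. The volume form is a scale-dependent
version of Popp's volume in sub-Riemannian geometry \cite{Mon}.
Divergence-free lifts to the bundle of densities were studied by
H.~Khudaverdian and Th.~Voronov, and our Lemma \ref{lift} amounts to the
case of weight $1/7$ of \cite[Theorem 2.1]{KV}. E.~Grong and J.~Slov\'ak
\cite{GS} develop, for sub-Riemannian manifolds, the principle that a
Cartan connection can be generated from its restriction to the
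distribution. The bundle, the model and the connection itself are those
of \cite{BES}. Our contribution is to recognize that connection as the
volume-preserving one, and to derive the whole theorem from this.

Sections \ref{engel}--\ref{prelim} introduce the volume form and the
notation. Parts (a) and (b) are proved in Section \ref{constr}, and part
(c) in Section \ref{curv}. These proofs use no result of the papers just
mentioned. Section \ref{rel} compares the outcome with \cite{BES}.

\section{Engel CR manifolds and their volume form}\label{engel}
The bracket of vector fields induces a tensorial pairing
\[
D\times D'/D\to TM/D',
\]
which vanishes at no point. Since $D'/D$ and $TM/D'$ are line bundles,
its kernel in the first argument is a line bundle $D^0\subset D$. Let
$\pi:\G\to M$ be $D^0$ with the zero section removed. This is a principal
$\R^*$-bundle under $R_\lambda v=\lambda v$.

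For a local section $T_y$ of $\G$ put
\[
T_x=JT_y,\qquad T_2=[T_x,T_y],\qquad T_3=[T_x,T_2].
\]
Then $T_x,T_y$ span $D$, and $T_x,T_y,T_2$ span $D'$. By the definition
of $D^0$ we have $[T_y,T_2]\in D'$ and $T_3\notin D'$. So there is a
unique local $4$-form $\nu$ on $M$ with $\nu(T_x,T_y,T_2,T_3)=1$.

Writing $v=tT_y$ gives a fibre coordinate $t$ on $\G$, and the
fundamental vector field is $E=t\,\partial_t$. Using this trivialization
we regard $\nu$ and the $T_\alpha$ as objects on $\G$, with
$T_\alpha t=0$.

\begin{lem}\label{vol}
The volume form $\mu=t^{-8}\,dt\wedge\nu$ does not depend on $T_y$, and
is therefore defined on all of $\G$.
\end{lem}

\begin{proof}
Replace $T_y$ by $hT_y$, where $h$ is a nowhere vanishing function. Then
$T_x$ becomes $hT_x$, $T_2$ becomes $h^2T_2$ modulo $D$, and $T_3$
becomes $h^3T_3$ modulo $D'$. Hence $\nu$ becomes $h^{-7}\nu$, while $t$
becomes $t/h$. Thus $t^{-7}\nu$ is unchanged, and so is
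$\mu=-\frac17\,d(t^{-7}\nu)$.
\end{proof}

\section{The cubic model}\label{cubic}
The cubic $C\subset\C^3$ is given by
\[
\Im w_1=|z|^2,\qquad \Im w_2=|z|^2\Re z .
\]
In the coordinates $z=x+iy$, $u_j=\Re w_j$ on $C$, the tangent $(1,0)$
field
$\partial_z+2i\bar z\,\partial_{w_1}+i(2|z|^2+\bar z^2)\,\partial_{w_2}$
equals $T_x+iT_y$, where
\[
T_x=\tfrac12\partial_x+y\,\partial_{u_1}+xy\,\partial_{u_2},\qquad
T_y=-\tfrac12\partial_y+x\,\partial_{u_1}
+\tfrac12(3x^2+y^2)\,\partial_{u_2}.
\]
Thus $T_x=JT_y$. One finds $T_2=\partial_{u_1}+2x\,\partial_{u_2}$ and
$T_3=\partial_{u_2}$. So $T_3$ commutes with the other three fields,
$[T_y,T_2]=0$, and $T_y$ spans $D^0$.

The fields $E,\,tT_x,\,tT_y,\,t^2T_2,\,t^3T_3$ on the bundle $\G$ of $C$
therefore span a Lie algebra $\mathfrak g$. We denote this basis of
$\mathfrak g$ by $V_0,V_x,V_y,V_2,V_3$. Its nonzero brackets are
\[
[V_x,V_y]=V_2,\qquad [V_x,V_2]=V_3,\qquad
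[V_0,V_\alpha]=|\alpha|\,V_\alpha,
\]
where $|0|=0$, $|x|=|y|=1$, $|2|=2$ and $|3|=3$.

Let $G_-$ be the simply connected group whose Lie algebra is spanned by
$V_x,V_y,V_2,V_3$. Put $H=\R^*$ and $G=G_-\rtimes H$, with
$\Ad(\lambda)V_\alpha=\lambda^{|\alpha|}V_\alpha$. In \cite{BES} this
group is realized as the automorphism group of $C=G/H$. We need only the
abstract description.

\section{Preliminaries on Cartan connections and divergence}\label{prelim}
A Cartan connection of type $(G,H)$ on $\G$ is a $\mathfrak g$-valued
$1$-form $\omega$ that is an isomorphism on each tangent space and
satisfies $\omega(E)=V_0$ and $R_\lambda^*\omega=\Ad(\lambda^{-1})\omega$.

Say that a function or vector field $U$ on $\G$ has \emph{weight} $k$ if
$R_\lambda^*U=\lambda^kU$ for all $\lambda\in\R^*$. Its Lie derivative
along $E$ is then $kU$, and weights add under brackets. Putting
$\hat V_\alpha=\omega^{-1}(V_\alpha)$, we see that a Cartan connection is
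the same as a frame
\[
(\hat V_0,\hat V_x,\hat V_y,\hat V_2,\hat V_3)=(E,X,Y,Z,W)
\]
in which $X,Y,Z,W$ have weights $1,1,2,3$. Up to sign, the components of
the curvature $d\omega+\frac12[\omega,\omega]$ are the functions
$k^\alpha_{\beta\gamma}$ defined by
\[
\omega([\hat V_\beta,\hat V_\gamma])-[V_\beta,V_\gamma]
=\sum_\alpha k^\alpha_{\beta\gamma}V_\alpha .
\]
They vanish when $\beta=0$ or $\gamma=0$.

\begin{df}
A pair $(X,Y)$ of vector fields of weight $1$ on $\G$ is admissible if
$\pi_*X_v=Jv$ and $\pi_*Y_v=v$ for all $v\in\G$. A Cartan connection
$(E,X,Y,Z,W)$ is normal if $(X,Y)$ is admissible and
\[
Z=[X,Y],\qquad W=[X,Z],\qquad k^2_{y2}=k^3_{x3}=0 .
\]
\end{df}

For example, the frame of Section \ref{cubic} is a normal Cartan
connection for $C$, and its curvature is zero.

The divergence of a vector field $U$ on $\G$ is defined by
$L_U\mu=(\dv U)\mu$. It obeys the usual rules
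\begin{equation}\label{rules}
\dv(hU)=Uh+h\dv U,\qquad \dv[U,U']=U\dv U'-U'\dv U .
\end{equation}
If a frame with dual coframe $(\omega^\alpha)$ satisfies
$\mu(\hat V_0,\dots,\hat V_3)=1$, then differentiating this equation
along $U$ gives
\begin{equation}\label{trace}
\dv U=-\sum_\alpha\omega^\alpha([U,\hat V_\alpha]).
\end{equation}
Finally, the formula for $\mu$ shows that $\dv E=-7$, and that
$\dv T_\alpha$ is a function on $M$, namely the divergence of $T_\alpha$
with respect to $\nu$.

\section{Construction of the Cartan connection}\label{constr}

\begin{lem}\label{lift}
There is exactly one admissible pair with $\dv X=\dv Y=0$. Locally it is
\begin{equation}\label{XY}
X=t\bigl(T_x+\tfrac16(\dv T_x)E\bigr),\qquad
Y=t\bigl(T_y+\tfrac16(\dv T_y)E\bigr).
\end{equation}
\end{lem}

\begin{proof}
Locally the admissible pairs are $X=t(T_x+\xi E)$, $Y=t(T_y+\eta E)$,
with arbitrary functions $\xi,\eta$ on $M$. By \eqref{rules},
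\[
\dv X=t\dv T_x+t\xi-7t\xi=t(\dv T_x-6\xi),
\]
and likewise $\dv Y=t(\dv T_y-6\eta)$. So \eqref{XY} is the only local
solution. Since $\mu$ is global, the local solutions agree on overlaps.
\end{proof}

\begin{lem}\label{frame}
Let $(X,Y)$ be any admissible pair, and put $Z=[X,Y]$, $W=[X,Z]$. Then
$(E,X,Y,Z,W)$ is a Cartan connection, $\mu(E,X,Y,Z,W)=1$, and
\[
\dv X=-k^3_{x3},\qquad \dv Y=-2k^2_{y2}.
\]
\end{lem}

\begin{proof}
We have $X\equiv tT_x$ and $Y\equiv tT_y$ modulo $E$. By the Leibniz rule
it follows that $Z\equiv t^2T_2$ modulo $E,T_x,T_y$, and that
\[
W\equiv t^3T_3,\qquad [Y,Z]\equiv t^3[T_y,T_2]\equiv0
\qquad\text{modulo }E,T_x,T_y,T_2 .
\]
Hence $\mu(E,X,Y,Z,W)=t^{-8}\cdot t\cdot t\cdot t\cdot t^2\cdot t^3=1$.
The five fields thus form a frame, and $Z,W$ have weights $2,3$. So the
frame is a Cartan connection.

As $[Y,Z]$ has no $W$-component, we can write
\begin{align}
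[Y,Z]&=aX+bY+\sigma Z+cE,\label{YZ}\\
[X,W]&=pX+qY+rZ+\tau W+sE,\label{XW}
\end{align}
where $\sigma=k^2_{y2}$ and $\tau=k^3_{x3}$. Since $[[Y,X],Z]=0$, the
Jacobi identity gives
\begin{equation}\label{YW}
[Y,W]=[X,[Y,Z]]=(Xa-c)X+(Xb)Y+(b+X\sigma)Z+\sigma W+(Xc)E .
\end{equation}
Now apply \eqref{trace}. For $U=X$ the only contribution is the
$W$-component $\tau$ of $[X,W]$. For $U=Y$ the only contributions are the
$Z$-component of $[Y,Z]$ and the $W$-component of $[Y,W]$, and both
equal $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,(a) and (b)]
By Lemma \ref{frame}, normal Cartan connections correspond bijectively
to admissible pairs with $\dv X=\dv Y=0$. By Lemma \ref{lift} there is
exactly one such pair. This proves (a).

A CR diffeomorphism $f:M\to\tilde M$ respects $D$, $D^0$ and $J$. So
$F=f_*|_\G$ is a principal bundle isomorphism, and $F^*\tilde\omega$ is
normal. By (a), $F^*\tilde\omega=\omega$.

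Conversely, let $F$ be a principal bundle isomorphism with
$F^*\tilde\omega=\omega$, and let $f:M\to\tilde M$ be the diffeomorphism
that it covers. Projecting $F_*Y=\tilde Y$ and $F_*X=\tilde X$ to
$\tilde M$ gives
\[
f_*v=F(v),\qquad f_*Jv=\tilde JF(v)\qquad(v\in\G).
\]
Since $v$ and $Jv$ span $D$, the map $f$ is a CR diffeomorphism, and
$F=f_*|_\G$. This proves (b).
\end{proof}

\section{The curvature and its four invariants}\label{curv}
From now on $(E,X,Y,Z,W)$ is the normal connection, so $\sigma=\tau=0$
in \eqref{YZ}--\eqref{YW}. The four invariants are
\[
a=k^x_{y2},\qquad b=k^y_{y2},\qquad r=k^2_{x3},\qquad q=k^y_{x3}.
\]
Comparing weights in \eqref{YZ} and \eqref{XW} shows that $a,b,r$ have
weight $2$, that $q,c,p$ have weight $3$, and that $s$ has weight $4$.

\begin{proof}[Proof of Theorem \ref{main}\,(c)]
The curvature components that can be nonzero are the coefficients of
$[Y,Z]$, $[X,W]$, $[Y,W]$ and
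\begin{equation}\label{ZW}
[Z,W]=[X,[Y,W]]-[Y,[X,W]].
\end{equation}
By \eqref{YZ}--\eqref{ZW} they are universal polynomials in
$a,b,q,r,c,p,s$ and their derivatives along $X$ and $Y$. It remains to
eliminate $c$, $p$ and $s$.

By \eqref{rules}, all iterated brackets of $X$ and $Y$ are
divergence-free. We apply this to $[Y,Z]$, $[X,W]$ and $W$. Since
$\dv(cE)=(3-7)c$ and $\dv(sE)=(4-7)s$, the first two give
\[
0=Xa+Yb-4c,\qquad 0=Xp+Yq+Zr-3s .
\]
For $W$ we use \eqref{trace}. The $X$-component of $[X,W]$ is $p$, and
the $Y$-component of $[Y,W]$ is $Xb$. The $Z$-components of $[X,[Y,W]]$
and $[Y,[X,W]]$ are $2Xb$ and $Yr-p$, so that of $[Z,W]$ is $2Xb+p-Yr$.
Adding, we get
\[
0=\dv W=2p+3Xb-Yr .
\]
Therefore
\begin{equation}\label{cps}
c=\tfrac14(Xa+Yb),\qquad p=\tfrac12(Yr-3Xb),\qquad
s=\tfrac13(Xp+Yq+Zr).
\end{equation}
This proves (c).
\end{proof}

By (b), CR equivalence is the same as equivalence of the normal Cartan
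connections. By (c), all structure functions of the frame and all their
derivatives along it are generated by $a,b,r,q$. In this sense the four
functions are a complete system of invariants.

To identify the flat case we use one standard fact
\cite[Section 1.5.2]{CS}: if a Cartan connection of type $(G,H)$ has zero
curvature, then over a neighbourhood of any point of the base it is
isomorphic to the Maurer--Cartan form of $G\to G/H$ over a neighbourhood
of the origin.

\begin{cor}
An Engel CR manifold is locally CR equivalent to $C$ precisely when
$a=b=r=q=0$.
\end{cor}

\begin{proof}
The normal connection of $C$ is flat, so the condition is necessary by
(b). If it holds, then $c=p=s=0$ by \eqref{cps}, and the curvature
vanishes by \eqref{YZ}--\eqref{ZW}. The normal connections of $M$ and $C$
are then both locally isomorphic to that of $G\to G/H$, hence to each
other. By (b), such an isomorphism comes from a local CR diffeomorphism.
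\end{proof}

\section{Relation to the original construction}\label{rel}
The connection of \cite{BES} is defined on the same bundle $\G$, and its
fields $\hat V_x,\hat V_y$ form an admissible pair. The list of
curvatures in the appendix of that paper shows that
$k^\alpha_{xy}=k^\alpha_{x2}=0$ for all $\alpha$, and that
$k^2_{y2}=k^3_{x3}=0$. That connection is therefore normal, and by (a) it
coincides with ours. In the notation of \cite{BES},
\[
a=R^x_{y2},\qquad b=R^y_{y2},\qquad r=R^2_{x3},\qquad q=R^y_{x3},
\]
and \eqref{cps} reproduces the formulae given there for $k^0_{y2}$,
$k^x_{x3}$ and $k^0_{x3}$.

The agreement can also be seen directly. Let $\phi^\alpha_{\beta\gamma}$
be the $T_\alpha$-component of $[T_\beta,T_\gamma]$. The trace
computation of Lemma \ref{frame}, carried out on $M$, gives
$\dv T_x=-\phi^3_{x3}$ and $\dv T_y=-2\phi^2_{y2}$. So \eqref{XY} reads
\[
X=t\bigl(T_x-\tfrac16\phi^3_{x3}E\bigr),\qquad
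Y=t\bigl(T_y-\tfrac13\phi^2_{y2}E\bigr).
\]
This holds for every section $T_y$. For the special sections with
$\phi^2_{y2}=0$ used in \cite{BES}, these are the fields $\hat V_x$ and
$\hat V_y$ found there.

\section{Appendix: the brackets of the normal frame}
For reference we write out all the structure equations, with $c,p,s$
given by \eqref{cps}. The last one is the expansion of \eqref{ZW}.
\begin{align*}
[E,\hat V_\alpha]&=|\alpha|\,\hat V_\alpha,\qquad [X,Y]=Z,\qquad [X,Z]=W,\\
[Y,Z]&=aX+bY+cE,\\
[X,W]&=pX+qY+rZ+sE,\\
[Y,W]&=(Xa-c)X+(Xb)Y+bZ+(Xc)E,\\
[Z,W]&=(X^2a-2Xc-Yp-ra)X+(X^2b-Yq-rb+s)Y\\
&\qquad+(2Xb+p-Yr)Z+bW+(X^2c-Ys-rc)E .
\end{align*}

\end{document}
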